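# Calabi–Yau pairs and 3-dimensional Cremona transformations without the Sarkisov program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araujo, Corti and Massarenti proved a rigidity theorem for terminal Calabi–Yau pairs. They also determined the Mori fibred pairs birational to $(\mathbb P^3,D)$, for $D$ a very general quartic surface with an $A_1$ or $A_2$ point. We give a short proof of all three theorems. It uses no minimal model program and no classification of divisorial contractions, extremal neighbourhoods or Fano bundles.

## 1. Introduction

### 1.1. Overview

Gizatullin asked which automorphisms of a quartic surface come from Cremona transformations. Araujo, Corti and Massarenti [ACM] placed this within a broader problem:

> *Which Mori fibre spaces are birational to a given Calabi–Yau pair by a volume preserving map?*

Their answers are Theorems A, B and C below. They factor a map into links by the volume preserving Sarkisov program [CK16], and then classify the links. This requires theorems of Kawakita and Kawamata on divisorial contractions, the classification of weak Fano $\mathbb P^1$-bundles over $\mathbb P^2$, an analytic study of antiflips, and stratified Morse theory. The later papers [APZ, AGP] also rely on [CK16]. We know of no other proof of Theorem B or C.

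We use the older method of maximal singularities [IM71, CPR00]. Fix a very ample linear system on an unknown Mori fibre space, and choose among the expected models one on which the system has least degree. Intersection numbers on the boundary show that this model has no maximal singularity of discrepancy zero for the pair. The Noether–Fano argument then identifies the two spaces. We never have to decide whether a blow-up starts a link.

The closest earlier work is by Takahashi [Ta98, Theorem 2.3], who treated smooth anticanonical divisors in smooth Fano varieties with a logarithmic Noether–Fano inequality; see also [Og17, Appendix]. Our proof of Theorem A adapts that approach to singular pairs. The main new steps are Proposition 4.4 and Lemmas 6.1 and 6.2. The list of models, the maps between them, and the use of the Picard lattice of the K3 surface come from [ACM]. Everything we need about them is proved here.

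Section 2 sets up the method and Section 3 proves Theorem A. Section 4 constructs the models, and Sections 5 and 6 prove Theorems B and C. We work over $\mathbb C$; any algebraically closed field of characteristic zero would do.

### 1.2. Calabi–Yau pairs

A *CY pair* $(X,D)$ is a normal projective variety with an effective integral divisor such that $K_X+D\sim0$. Thus $D=-\operatorname{div}_X\omega$ for a rational top form $\omega$, unique up to a constant. A birational map of CY pairs is *volume preserving* if it matches these forms up to a constant. Such self-maps form the group $\operatorname{Bir}(X,D)$.

The pair is *canonical* if all exceptional divisors have discrepancy $\geq0$. It is *terminal* if $X$ and $D$ are smooth at points of codimension $\leq2$ in $X$, and all divisors with centre of codimension $>2$ have positive discrepancy.

A *Mori fibred (Mf) CY pair* is a log canonical CY pair with $X$ terminal and $\mathbb Q$-factorial, together with a Mori fibration $X\to T_X$. We call it *Fano* if $T_X$ is a point. A volume preserving map of Mf CY pairs is *square* if it induces a birational map of the bases and an isomorphism of the generic fibres. The *pliability* $\mathcal P(X,D)$ is the set of square equivalence classes of Mf CY pairs having a volume preserving map to $(X,D)$.

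### 1.3. Main results

The following three theorems are due to [ACM].

**Theorem A.** *Let $(X,D)$ be a terminal Fano Mf CY pair such that $\operatorname{Cl}D$ is generated by the restriction of a Weil divisor on $X$. Then every volume preserving map from $(X,D)$ to a Mf CY pair is an isomorphism. In particular, $\mathcal P(X,D)$ has one element and $\operatorname{Bir}(X,D)=\operatorname{Aut}(X,D)$.*

In the next two statements, $D\subset\mathbb P^3$ is a quartic surface with exactly one singular point $z$, and $\operatorname{Cl}D=\mathbb Z\cdot\mathcal O_D(1)$.

**Theorem B.** *Suppose that $z$ has type $A_1$.*

1. *$\mathcal P(\mathbb P^3,D)$ has two elements: the pair itself, and its blow-up at $z$, fibred over $\mathbb P^2$.*
2. *Projection from $z$ makes the minimal resolution of $D$ a finite double cover of $\mathbb P^2$, so that $\mathbb C(D)=k(\sqrt\delta)$ with $k=\mathbb C(\mathbb P^2)$ and $\delta$ a sextic polynomial. Restriction to $D$ gives a split exact sequence*
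$$1\to\mathbb G\to\operatorname{Bir}(\mathbb P^3,D)\to\operatorname{Bir}D\to1,$$
*where $\mathbb G$ is the group of $k$-points of the form $U^2-\delta V^2=1$ of $\mathbb G_m$.*

**Theorem C.** *Suppose that $z$ has type $A_2$, and choose coordinates in which $D$ is as in the first row of Table 1. Then $\mathcal P(\mathbb P^3,D)$ is infinite and consists of the classes of the pairs in Table 1.*

**Table 1.**

| Object | Threefold | Boundary |
|---|---|---|
| $1$ | $\mathbb P^3$ | $x_0x_1x_3^2+Bx_3+C$ |
| $2$ | $\operatorname{Bl}_z\mathbb P^3\to\mathbb P^2$, with fibre coordinates $x_3,x$ | $x_0x_1x_3^2+Bx_3x+Cx^2$ |
| $3^a$ | $\mathbb P(1^3,2)$ | $x_0y^2+By+x_1C$ |
| $3^b$ | $\mathbb P(1^3,2)$ | $x_1y^2+By+x_0C$ |
| $4$ | $y_0y_1+C=L(x_0y_1-x_1y_0-B)$ in $\mathbb P(1^3,2^2)$ | $x_0y_1-x_1y_0-B$ |
| $5^a$ | $y(cy+Q)-C+x_3((x_0+cx_1)y+x_1Q+B)=0$ in $\mathbb P(1^4,2)$ | $y+x_1x_3$ |

Here $y,y_0,y_1$ have weight 2, and $L,Q,B,C$ are forms in $x_0,x_1,x_2$ of degrees $1,2,3,4$. Object 4 depends on the three coefficients of $L$. Object $5^a$ depends on the six coefficients of $Q$ and on $c\neq0$.

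**Standard results.** Besides resolution of singularities, we use the following.

- **(S1)** If $p$ is a projective birational morphism of normal varieties, $-\Delta$ is $p$-nef and $p_*\Delta\geq0$, then $\Delta\geq0$ [KM98, 3.39].
- **(S2)** A divisorial valuation becomes a divisor after finitely many blow-ups of its centres [KM98, 2.45].
- **(S3)** Terminal varieties are smooth in codimension 2. Isolated compound Du Val threefold points are terminal. The reduced boundary of a canonical pair is normal [KM98, 5.18, 5.38, 5.51].
- **(S4)** If $G$ is a Weil divisor on a projective $\mathbb Q$-factorial terminal variety $X$, then $\mathcal O_X(G)$ is Cohen–Macaulay. If $G$ is ample, then $H^1(X,K_X+G)=0$ [KM98, 5.25, 2.70 and duality].
- **(S5)** If $g$ is a prime element of a Noetherian domain $R$ and $R[1/g]$ is factorial, then $R$ is factorial [Ei95, 19.20].
- **(S6)** Birational self-maps of a K3 surface are regular, and those fixing an ample class form a finite group [Hu16].

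## 2. Maximal valuations of Mf CY pairs

Fix a canonical CY pair $(X_0,D)$, with $X_0$ terminal and $\mathbb Q$-factorial of dimension $\geq 2$, and $D$ prime. Let $\omega$ be its volume form. The discrepancy $a(E)$ of a divisorial valuation $E$ is the order of $\omega$ along $E$. So $a(D)=-1$, and $a(E)\geq0$ for $E\neq D$. Call $E$ *crepant* if $a(E)=0$.

A *model* is a CY pair $(X,D_X)$, with $X$ terminal and $\mathbb Q$-factorial, together with a volume preserving map to $(X_0,D)$. We use this map to identify function fields. Every prime divisor on $X$ is either $D$ or crepant. If $E$ is exceptional over $X$, then
$$0<a(E,K_X)=a(E)+v_E(D_X).\tag{2.1}$$
The valuation $D$ is not exceptional over $X$: otherwise $D_X=0$, and (2.1) fails for $E=D$. Thus $D_X$ is the strict transform of $D$, the pair is canonical, and $D_X$ is normal.

**Remark 2.2.** Conversely, let $X$ be normal, projective and birational to $X_0$. Suppose that $D$ appears on $X$ as a divisor $D_X\sim-K_X$. Then $\operatorname{div}_X\omega+D_X$ is effective and linearly trivial, hence zero. So the map is volume preserving.

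**Lemma 2.3.** *Let $E$ be crepant and exceptional over a model $X$, with centre $Z$.*

1. *We have $v_E(D_X)>0$, so $Z\subset D_X$.*
2. *If $X$ and $D_X$ are smooth at the generic point of $Z$, then $\operatorname{codim}Z=2$.*
3. *If $\operatorname{codim}Z=2$, then $v_E(M)\leq\operatorname{mult}_ZM\cdot v_E(D_X)$ for every effective divisor $M$.*

*Proof.* Part (1) is (2.1).

For (2), add to $D_X$ another $\operatorname{codim}Z-1$ local coordinate hyperplanes through $Z$. The resulting pair is log canonical, so $a(E)\geq\operatorname{codim}Z-2$.

For (3), localise at the generic point of $Z$ and apply (S2). Let $w_i$ be the value of $v_E$ on the maximal ideal of the $i$-th centre, and $m_i$ the multiplicity there of the strict transform of $M$. Then $v_E(M)=\sum m_iw_i$ and $v_E(D_X)=a(E,K_X)=\sum w_i$. Finally, $m_i\leq\operatorname{mult}_ZM$. ∎

Now fix a Mf model $g\colon Y\to T_Y$ and a very ample system $|\mu D_Y+g^*H_Y|$, with $\mu>0$ and $H_Y$ ample. For a model $X$, let $M_X$ be the strict transform of a general member. The member is chosen after any divisors or valuations under discussion.

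**Definition 2.4.** The *degree* of a Mf model $X$ is the rational number $n=n(X)>0$ such that $M_X-nD_X$ is numerically trivial on the fibres. Put
$$\lambda(E)=v_E(M_X)-n\,v_E(D_X).$$
A valuation $E$ is *maximal* over $X$ if it is crepant, exceptional over $X$, and $\lambda(E)>0$.

The next proof is the usual one [Co95, Theorem 4.2]. The point is that only crepant valuations occur in it.

**Proposition 2.5.** *Let $X$ be a Mf model with no maximal valuation.*

1. *If $X$ is Fano, then $X\dashrightarrow Y$ is an isomorphism.*
2. *Let $X$ be a $\mathbb P^1$-bundle over $\mathbb P^2$, and $H$ the pull-back of a line. If $M_X\equiv nD_X+\beta H$ with $\beta\geq0$, then $X\dashrightarrow Y$ is square.*

*Proof.* Take a common resolution $p\colon W\to X$, $q\colon W\to Y$. The divisors $\Delta=p^*(M_X-nD_X)$ and $\Delta'=q^*(M_Y-\mu D_Y)$ are nef. We have
$$q_*\Delta=M_Y-nD_Y+\sum\lambda(E)E,\qquad p_*\Delta'=M_X-\mu D_X-\mu\sum v_F(D_Y)F.$$
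Here $E$ runs over the prime divisors of $Y$ exceptional over $X$, and $F$ over those of $X$ exceptional over $Y$. All of them are crepant, so $\lambda(E)\leq0$ and $v_F(D_Y)>0$.

Both push-forwards are pseudoeffective, so they have nonnegative degree on curves in the fibres. The first gives $\mu\geq n$ and the second gives $n\geq\mu$. Hence $n=\mu$, and so $p_*(\Delta-\Delta')\geq0$ and $q_*(\Delta'-\Delta)\geq0$. Applying (S1) to $p$ and to $q$ gives $\Delta=\Delta'$. In particular, there are no divisors $F$.

If $\Delta\equiv0$, then $T_Y$ is a point. Since there is no $F$, we have $\rho(X)\leq\rho(Y)=1$, with equality only if there is no $E$. So $X$ and $Y$ are Fano and isomorphic in codimension 1. They have the same anticanonical ring, hence are isomorphic.

Otherwise we are in case (2) with $\beta>0$. The fibrations $W\to\mathbb P^2$ and $W\to T_Y$ contract the same curves, so they coincide. The generic fibres of $X$ and $Y$ are birational normal projective curves, hence isomorphic. ∎

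**Lemma 2.6.** *Let $X$ be a Fano model and $X'$ a Mf model. Suppose that exactly one prime divisor $E\subset X'$ is exceptional over $X$, and that $E$ is relatively ample. If $E$ is maximal over $X$, then $n(X')<n(X)$.*

*Proof.* Pull $M_X-nD_X\equiv0$ back to a common resolution and push it forward. This gives $M_{X'}\equiv nD_{X'}-\lambda(E)E$. ∎

**Lemma 2.7.** *Let $X$ be a Fano model of degree $n$. Let $p\colon W\to X$ be a birational morphism of models with no maximal exceptional divisor, and let $Z$ be a prime divisor of $D_W$.*

1. *If $Z$ is the centre of a valuation that is maximal over $X$, then $\operatorname{mult}_ZM_W>n$.*
2. *There is no such valuation if $Z=G\cdot D_W$, where either (a) $W=X$ and $G$ is effective, or (b) $G$ is the only $p$-exceptional divisor and $p(G)$ is a point.*

*Proof.* Put $m=\operatorname{mult}_ZM_W$. By hypothesis $p^*(M_X-nD_X)\leq M_W-nD_W$. For a crepant $E$ with centre $Z$, Lemma 2.3(3) therefore gives $\lambda(E)\leq(m-n)v_E(D_W)$. This proves (1).

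In (2) we have
$$M_W|_G\equiv t\,D_W|_G\quad\text{with }t\leq n.\tag{2.8}$$
Indeed, $t=n$ in case (a). In case (b), pull-backs are numerically trivial on $G$, so $t=v_G(M_X)/v_G(D_X)\le n$. The cycle $M_W\cdot G-mZ$ is effective, and its degree with respect to an ample divisor is $(t-m)\deg Z$. Hence $m\leq n$. ∎

## 3. Proof of Theorem A

**Lemma 3.1.** *Let $X$ be a Fano model and $Z\neq0$ an effective divisor on $D_X$. If $Z\sim G_0|_{D_X}$ for a Weil divisor $G_0$, then $Z=G\cdot D_X$ for some effective $G\sim G_0$.*

*Proof.* By (S4), the sheaf $\mathcal O_X(G_0)/\mathcal O_X(G_0-D_X)$ is $S_2$ on $D_X$. It agrees with $\mathcal O_{D_X}(Z)$ outside $\operatorname{Sing}X$, which has codimension $\geq2$ in $D_X$. So the two sheaves agree everywhere. Since $\rho(X)=1$, the divisor $G_0$ is ample, and $H^1(G_0-D_X)=H^1(K_X+G_0)=0$. Hence the section defining $Z$ lifts. ∎

Together with Lemmas 2.3(1) and 2.7(2a), this gives the following.

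**Proposition 3.2.** *If $X$ is a Fano model and $\operatorname{Cl}X\to\operatorname{Cl}D_X$ is surjective, then no maximal valuation has centre of codimension 2.* ∎

*Proof of Theorem A.* The case of curves is trivial. Otherwise $D$ is ample and normal, hence prime, and Section 2 applies. Since the pair is terminal, every crepant exceptional valuation has centre of codimension 2. By Proposition 3.2, none is maximal. Now apply Proposition 2.5(1). ∎

## 4. $\mathbb P^1$-bundles and Fano models

From now on, $D\subset\mathbb P^3$ is as in Theorem B or C.

### The double plane

Blow up $z$. Let $F\cong\mathbb P^2$ be the exceptional divisor and $S$ the strict transform of $D$. Then $S$ is a smooth anticanonical K3 surface and the blow-up is crepant for the pair, so $(\mathbb P^3,D)$ is canonical.

The hypothesis on $\operatorname{Cl}D$ excludes lines on $D$. Thus projection from $z$ is a finite double cover $\pi\colon S\to\mathbb P^2$, branched along a smooth sextic. Let $\tau$ be its involution and put $\alpha=\pi^*\mathcal O(1)$, so that $\alpha^2=2$. The class $\alpha$ and the components of $F|_S$ form a basis of $\operatorname{Pic}S$.

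- **Type $A_1$.** Here $F|_S=e$ is a smooth conic, with $e^2=-2$ and $\alpha\cdot e=2$. Put $e'=\tau e\sim2\alpha-e$.
- **Type $A_2$.** Here $F|_S=e_0+e_1$, where $e_i$ lies over the line $x_i=0$. We have $e_i^2=-2$ and $\alpha\cdot e_i=e_0\cdot e_1=1$. Put $e_i'=\tau e_i\sim\alpha-e_i$.

### Bundles containing $S$

For a divisor $N$ on $S$, consider the rank 2 bundle $\mathcal E_N=\pi_*\mathcal O_S(N)$, as in [Sc61]. Put $X_N=\mathbb P(\mathcal E_N)$. Let $\xi$ be the tautological class and $H$ the pull-back of a line. The surjection $\pi^*\mathcal E_N\to\mathcal O_S(N)$ embeds $S$ in $X_N$ as a bisection, with $\xi|_S=N$.

The class $K_{X_N}+S$ is a multiple of $H$ and is trivial on $S$, so it is zero. Riemann–Roch on the genus 2 curve over a general line gives $c_1(\mathcal E_N)=\alpha\cdot N-3$. Therefore
$$S\sim-K_{X_N}\sim2\xi+(6-\alpha\cdot N)H.\tag{4.1}$$

Up to isomorphism over $\mathbb P^2$, the pair $(X_N,S)$ depends only on the class of $N$ modulo $\alpha$, and does not change if $N$ is replaced by $\tau N$.

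For $N=F|_S$ we recover $\operatorname{Bl}_z\mathbb P^3$. Indeed, $\mathcal O(F-S)$ has degree $-1$ on the fibres, so $\mathcal O(F)$ and $\mathcal O_S(F)$ have the same direct image. All the pairs $(X_N,S)$ have the same generic fibre. By Remark 2.2, they are Mf models square equivalent to this blow-up.

### The Fano pairs of Table 1

In this subsection $z$ has type $A_2$. The bundle $\mathcal E_{e_0+e_1}=\mathcal O\oplus\mathcal O(-1)$ has generators $x,x_3$. Its subsheaf $\mathcal E_{e_0}$ consists of the sections vanishing on $e_1=(x=x_1=0)$, and so has generators $x$ and $y=x_1x_3$. Hence
$$X_{e_0}=\mathbb P(\mathcal O\oplus\mathcal O(-2)),\qquad S=(x_0y^2+Bxy+x_1Cx^2=0).$$
Contracting $F=(x=0)$ gives object $3^a$, which we denote by $(\mathbb P,D^a)$. Likewise $X_{e_1}$ gives object $3^b$. Both are Fano models.

The surface $D^a$ is $S$ with $e_0$ contracted to the vertex $o\in\mathbb P$. Its class group has as a basis the images of $e_1$ and $e_1'$:
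$$f=(x_1=x_0y+B=0),\qquad f'=(x_1=y=0).$$
With $A=\mathcal O_{\mathbb P}(1)$, we have
$$A|_{D^a}=f+f',\qquad f^2=-\tfrac32,\qquad f\cdot f'=3,\qquad f'^2=-2.$$
Say that a divisor of class $af'+bf$ has *type* $(a,b)$. An irreducible curve other than $f$ and $f'$ meets both nonnegatively, so
$$0<b/2\leq a\leq3b/2.\tag{4.2}$$
In particular, effective divisors have $a,b\geq0$. If a curve misses $o$, then $b$ is even, because its class $ae_1'+be_1+b'e_0$ on $S$ is orthogonal to $e_0$.

Let $Z\subset D^a\setminus\{o\}$ be an integral complete curve, and $W\to\mathbb P$ its blow-up. In suitable local coordinates, $D^a=(t=0)$ and $Z=(t=h=0)$, where $h$ is a reduced function of the other two coordinates. The chart $t=sh$ is smooth and contains the strict transform $D_W\cong D^a$. The chart $st=h$ has only isolated compound Du Val points. The exceptional divisor is irreducible and Cartier. Hence *$W$ is a model, and $W$ and $D_W$ are smooth along $D_W\setminus\{o\}$.*

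We now write the equation of $D^a$ as $P_1G_1+P_2G_2$ in three ways.

**Table 2.**

| Object | $G_1$ | $G_2$ | $P_1,\ P_2$ | Type of $Z$ | $R$ | $\tilde y$ |
|---|---|---|---|---|---|---|
| $1$ | $x_1$ | $y$ | $C,\ x_0y+B$ | $(1,0)$ | $f$ | $x_0u$ |
| $4$ | $y-x_1L$ | $C+L(x_0y+B)$ | $x_0y+B,\ x_1$ | $(1,2)$ | $f'$ | $u$ |
| $5^a$ | $x_0y+B+x_1(cy+Q)$ | $C-y(cy+Q)$ | $y,\ x_1$ | $(3,2)$ | $f$ | $-cy-(x_0+cx_1)u$ |

Put $Z=(G_1=G_2=0)$. Let $u$ be a new variable of weight $d=\deg G_2-\deg G_1$, and set
$$X'=(uG_1=G_2)\subset\mathbb P(1,1,1,2,d),\qquad D'=(P_1+uP_2=0)\subset X'.$$
These are the pairs of Table 1. For objects 1 and $5^a$ take $x_3=u$, and for object 4 take $(y_0,y_1)=(u,-y)$.

**Proposition 4.3.** *The following hold for all $L$, $Q$ and $c\neq0$.*

1. *$Z$ is an integral curve missing $o$, and $(G_1=0)\cdot D^a=Z+R$.*
2. *$(X',D')$ is a Fano model, and $\mathcal O(1)$ generates both $\operatorname{Cl}X'$ and $\operatorname{Cl}D'$.*
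3. *The map $W=\operatorname{Bl}_Z\mathbb P\to X'$ is a morphism. It contracts the strict transform $G$ of $(G_1=0)$ to a point and is an isomorphism elsewhere. The divisor $G$ is prime, and $G\cdot D_W=R$.*
4. *The mirror construction, which starts from object $3^b$ and exchanges the roles of $x_0$ and $x_1$, yields the same three families of pairs over $\mathbb P^2$. The role of $y$ is then played by $\tilde y$.*

*Proof.* (1) The first row is clear. In the other two, the equation of $D^a$ is $x_1G_2$ modulo $G_1$. This gives the equality of cycles, and hence the type of $Z$. One of $G_1,G_2$ is nonzero at $o$, so $Z$ misses $o$.

For object 4, every component of $Z$ has $a\geq1$, while the total is $a=1$. For object $5^a$, the form $G_1$ does not vanish on $f'$. So every component has $b\geq2$, while the total is $b=2$. Thus $Z$ is irreducible and generically reduced. As it is a complete intersection, the ideal $(G_1,G_2)$ is prime.

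(2) and (3). In the domain $\mathbb C[x_0,x_1,x_2,y,u]/(uG_1-G_2)$, the element $G_1$ is prime by (1). Inverting it gives a localisation of a polynomial ring. By (S5), $X'$ is normal and $\mathbb Q$-factorial, with class group generated by $\mathcal O(1)$.

On $W$ write $G_i=\varepsilon s_i$, where $\varepsilon$ defines the exceptional divisor. The $s_i$ have no common zero, and the map to $X'$ is
$$(s_1^{1/d}x_0:s_1^{1/d}x_1:s_1^{1/d}x_2:s_1^{2/d}y:s_2).$$
It sends $G=(s_1=0)$ to the $u$-vertex $o'\in D'$, and identifies $W\setminus G$ with $X'\setminus\{o'\}$. It takes $D_W$ to $D'$, so $K_{X'}+D'\sim0$ and Remark 2.2 applies. A valuation centred at $o'$ has $a(E,K_{X'})=a(E)+v_E(D')>0$. Hence $X'$ is terminal.

By (1), $G\cdot D_W=R$. Since $\rho(W)-\rho(X')=1$ and $R$ is reduced, $G$ is prime. Finally, $\operatorname{Cl}D'=\operatorname{Cl}D^a/\mathbb ZR$ is generated by $f+f'$.

(4) This is clear for object 1. Object 4 is
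$$uy=C+L(x_0y+x_1u+B),\qquad D'=(x_0y+x_1u+B=0),$$
which is symmetric in the roles of $(x_0,y)$ and $(x_1,u)$. Object $5^a$ can be written as
$$y\tilde y+C=Bu+Q(y+x_1u),\qquad c(y+x_1u)+(\tilde y+x_0u)=0,$$
with $D'=(y+x_1u=0)$. Exchanging the roles of $(x_1,y)$ and $(x_0,\tilde y)$ replaces $(c,Q)$ by $(1/c,-Q/c)$. ∎

### Models of least degree

We return to both singularity types. Consider the pairs $(\mathbb P^3,D)$ and $(X_N,S)$, together with all the pairs of Table 1 in type $A_2$. Each has a rational map $(x_0:x_1:x_2)$ to $\mathbb P^2$. A *standard model* is one of these pairs with a volume preserving map to $(\mathbb P^3,D)$ over $\mathbb P^2$. All the constructions above are over $\mathbb P^2$.

Fix $Y$ and its linear system as in Section 2. The degrees of standard models lie in $\frac1{60}\mathbb Z_{>0}$, so there is a least one.

**Proposition 4.4.** *If a standard $\mathbb P^1$-bundle has least degree among standard models, then its map to $Y$ is square.*

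*Proof.* The standard bundles have the same generic fibre, and hence the same degree $n$. So we may choose one, $X_N$, that minimises the nonnegative integer $M^2\cdot H$, where $M=M_{X_N}$. Write $M\equiv nS+\beta H$.

**Step 1.** *Every curve $Z\subset S$ has $m=\operatorname{mult}_ZM\leq n$.*

If $Z\to\pi(Z)$ has degree 2, intersect $M$ with the fibre over a general point of $\pi(Z)$. This gives $2m\leq2n$.

Otherwise $Z\to\pi(Z)$ is birational. The bundle $\mathcal E_{N-Z}$ is the kernel of $\mathcal E_N\to\pi_*\mathcal O_Z(N)$. So, over a general line, $X_N\dashrightarrow X_{N-Z}$ is the elementary transformation of a ruled surface at its $\alpha\cdot Z$ points on $Z$. Each point changes $M^2\cdot H$ by
$$(2n-m)^2-m^2=4n(n-m).$$
Minimality gives $m\leq n$.

By Lemma 2.3, there is no maximal valuation over $X_N$. If $\beta\geq0$, Proposition 2.5(2) finishes the proof. Assume from now on that $\beta<0$.

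**Step 2.** *Every $(-2)$-curve $\gamma\subset S$ has $S\cdot\gamma\geq-1$.*

Suppose that $S\cdot\gamma=-l\leq-2$, and put $m=\operatorname{mult}_\gamma M$. The conormal bundle $\mathcal N^\vee$ of $\gamma$ in $X_N$ is an extension of $\mathcal O(2)$ by $\mathcal O(l)$. The leading term of the equation of $M$ is a nonzero section of $\operatorname{Sym}^m\mathcal N^\vee\otimes\mathcal O_\gamma(M)$. But this bundle is filtered by line bundles of degree at most
$$ml+M\cdot\gamma=(m-n)l+\beta\,\alpha\cdot\gamma<0,$$
a contradiction.

**Step 3.** *We exclude the remaining classes $N$.*

In type $A_1$, take $N=be$. By (4.1), the degrees of $S$ on $e$ and $e'$ are $12\mp8b$. So $|b|\leq1$ by Step 2.

In type $A_2$, take $N=b_0e_0+b_1e_1$. The degrees of $S$ on $e_0,e_0'$ are $6\mp(5b_0-b_1)$, and on $e_1,e_1'$ they are $6\mp(5b_1-b_0)$. So $|5b_0-b_1|\leq7$ and $|5b_1-b_0|\leq7$, which force $|b_0|,|b_1|\leq1$.

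Up to $\alpha$ and $\tau$, three cases remain.

- *$N$ is $e$, $e_0+e_1$, $e_0$ or $e_1$.* Then $X_N$ contracts to a standard $\mathbb P^3$ or $\mathbb P(1^3,2)$. Pushing forward $M\equiv nS+\beta H$ shows that this model has degree less than $n$.
- *$N=0$.* Then $\xi$ is effective and $H$ is nef, so $0\leq M\cdot\xi\cdot H=\beta$.
- *$N=e_0+e_1'$.* Then $S|_S=2N+4\alpha$ has degree zero on $e_0$ and $e_1'$, so it is nef. Hence $S$ is nef on $X_N$. As $\xi$ is effective, $0\leq M\cdot\xi\cdot S=2\beta$.

Each case is a contradiction. ∎

## 5. Proof of Theorem B

*Proof of Theorem B(1).* Let $Y$ be a Mf model, and $X$ a standard model of least degree. We show that $X\dashrightarrow Y$ is square. By Proposition 4.4 we may assume that $X=\mathbb P^3$. By Proposition 2.5(1) it is enough to exclude maximal valuations.

By Proposition 3.2 and Lemma 2.3, a maximal valuation is centred at $z$. The divisor $F$ is not maximal, by Lemma 2.6. By Lemma 2.3, any other crepant valuation over $z$ has centre $e=F\cdot S$ on the blow-up. Lemma 2.7(2b) excludes these.

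The two classes in the statement are distinct, since their bases have different dimensions. ∎

*Proof of Theorem B(2).* A volume preserving self-map fixes $D$, the only valuation with $a=-1$. So the restriction homomorphism is defined.

Put $k'=\mathbb C(S)=k(\sqrt\delta)$. The generic fibre of $X_N$ is the projective line $\operatorname{Proj}\operatorname{Sym}_kk'$. The surface $S$ corresponds to the $k'$-point given by multiplication $k'\otimes_kk'\to k'$.

Let $\gamma\in\operatorname{Bir}D=\operatorname{Aut}S$. Since $\rho(S)=2$, the only irreducible curves of negative square are $e$ and $e'$. So $\gamma$ preserves $2\alpha=e+e'$, and hence the subfield $k$ defined by $|\alpha|$. It acts semilinearly on the $k$-vector space $k'$ and respects multiplication. It therefore acts on $\operatorname{Proj}\operatorname{Sym}_kk'$, preserving $S$ and inducing $\gamma$ on it. By Remark 2.2, this defines a homomorphic section of the restriction map.

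Now let $\varphi$ lie in the kernel. Apply the proof of (1) to $Y=\operatorname{Bl}_z\mathbb P^3$, regarded as a model through $\varphi$. It shows that $\varphi$ preserves $k$. Since $\varphi$ acts trivially on $k'\supset k$, it is an automorphism of the generic fibre over $k$.

The kernel is thus the stabiliser in $\operatorname{PGL}_k(k')$ of the $k'$-point above. A $k$-linear automorphism of $k'$ fixes that point exactly when it is multiplication by an element of $k'^\times$. So the kernel is $k'^\times/k^\times$. By Hilbert's Theorem 90, the map $w\mapsto w/\tau(w)$ identifies it with the group of elements $U+V\sqrt\delta$ of norm 1. ∎

## 6. Proof of Theorem C

*Proof of Theorem C.* By Section 4, every pair in Table 1 is a Mf model. Conversely, let $Y$ be a Mf model and $X$ a standard model of least degree. If $X$ is a $\mathbb P^1$-bundle, then $Y$ is square equivalent to object 2 by Proposition 4.4. Otherwise $X$ has no maximal valuation, by Lemmas 6.1 and 6.2 below. Then $Y\cong X$ by Proposition 2.5(1).

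It remains to see that the pliability is infinite. Write object 4 as
$$(u-x_0L)(y-x_1L)=\Phi_L,\qquad \Phi_L=x_0x_1L^2+BL+C.$$
The map to $\mathbb P^2$ given by $|\mathcal O(1)|$ has reducible fibres exactly over the curve $\Phi_L=0$. An isomorphism between two such pairs therefore induces a projectivity of $\mathbb P^2$ matching these curves. This projectivity lifts to an automorphism of $S$ fixing $\alpha$, so it belongs to a fixed finite group by (S6).

The curve $\Phi_L=0$ is the projection of the irreducible plane section $x_3=L$ of $D$. As $\pi$ has degree 2, it arises from at most two forms $L$. So each isomorphism class contains only finitely many members of the family. ∎

**Lemma 6.1.** *A standard model of least degree that is object $3^a$ or $3^b$ has no maximal valuation.*

*Proof.* By Proposition 4.3(4), it suffices to treat $(\mathbb P,D^a)$. Suppose that there is a maximal valuation.

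The exceptional divisor $F$ of $X_{e_0}\to\mathbb P$ is not maximal, by Lemma 2.6. Since $S|_F$ is a line, (2.8) shows that $M_{X_{e_0}}$ cuts $F\cong\mathbb P^2$ in a curve of degree at most $n$. So $M_{X_{e_0}}$ has multiplicity at most $n$ at every point of $F$. By Lemmas 2.3 and 2.7(1), the maximal valuation is centred on a curve $Z\subset D^a\setminus\{o\}$ with
$$m=\operatorname{mult}_ZM_{\mathbb P}>n.$$
(The idea of this step goes back to [Kaw96].)

Let $(a,b)$ be the type of $Z$. The class $5n(f+f')-mZ$ is effective, so $a,b\leq4$. By (4.2) and the parity of $b$, either $Z=f'$ or
$$(a,b)\in\{(1,2),\ (3,2),\ (2,2),\ (4,4),\ (2,4),\ (3,4)\}.$$

**Case 1: $Z=f'$, or $Z$ has type $(1,2)$ or $(3,2)$.** We check that $Z$ occurs in Table 2. This is clear for $f'$.

For type $(1,2)$, Lemma 3.1 gives a quadric cutting out $Z+f'$. Its equation lies in $(x_1,y)$ and is not divisible by $x_1$. Up to a constant, it is $y-x_1L$.

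For type $(3,2)$, a cubic cuts out $Z+f$. Its equation lies in $(x_1,x_0y+B)$ and is not divisible by $x_1$. Up to a constant, it is $G_1=x_0y+B+x_1(cy+Q)$. The equation $yG_1+x_1G_2$ of $D^a$ shows that $Z=(G_1=G_2=0)$, and $c\neq0$ because $o\notin Z$.

The only divisor of the corresponding model $X'$ that is exceptional over $\mathbb P$ comes from the blow-up of $Z$. It has $\lambda=m-n>0$. By Lemma 2.6, $n(X')<n$, a contradiction.

**Case 2: $Z$ has type $(2,2)$ or $(4,4)$.** Then $Z$ is cut out by a hypersurface, by Lemma 3.1. This contradicts Lemma 2.7(2a).

**Case 3: $Z$ has type $(4-j,4)$ with $j\in\{1,2\}$.** By Lemma 3.1, a quartic cuts out $Z+jf'$. Pull it back to $W=\operatorname{Bl}_Z\mathbb P$ and subtract the exceptional divisor once. This gives an effective divisor $G$ with $G|_{D_W}=jf'$.

Put $\Theta=D_W+(2j-1)A$. Since $D_W|_{D_W}=5A-Z=A+jf'$, we have $\Theta|_{D_W}=j(2A+f')$. This class has degree zero on $f'$, so it is nef. Curves not contained in $D_W$ also meet $\Theta$ nonnegatively, so $\Theta$ is nef. Moreover,
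$$\Theta\cdot G\cdot D_W=0,\qquad \Theta\cdot G\cdot A\geq D_W\cdot G\cdot A=j>0.$$
As $M_W\equiv mD_W-5(m-n)A$, we obtain the contradiction
$$0\leq\Theta\cdot G\cdot M_W=-5(m-n)\,\Theta\cdot G\cdot A<0.\qquad∎$$

**Lemma 6.2.** *A standard model $X'$ of least degree that is object $1$, $4$ or $5^a$ has no maximal valuation.*

*Proof.* Use the diagram $\mathbb P\leftarrow W\to X'$ of Proposition 4.3, and suppose that $E$ is maximal over $X'$. By Proposition 3.2 and Lemma 2.3, its centre is a point of $D'$ at which $X'$ or $D'$ is singular. So its centre on $W$ lies in $G\cup\{o\}$.

The divisor $G$ is not maximal, since otherwise Lemma 2.6 would give $n(\mathbb P)<n(X')$. Thus $E$ is exceptional over $W$. By Lemma 2.3, its centre is either $R=G\cdot D_W$ or $o$. Lemma 2.7(2b) excludes $R$, so the centre is $o$.

On the blow-up $X_{e_0}$ of $o\in\mathbb P$, either $E=F$ or $E$ has centre $e_0$. In the first case $E$ dominates $\mathbb P^2$ and is the point $y=\infty$ of the generic fibre. In the second case its centre on $\mathbb P^2$ is the line $x_0=0$.

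Now apply the same argument to the mirror construction. Either $E$ is the point $\tilde y=\infty$ of the generic fibre, or its centre on $\mathbb P^2$ is the line $x_1=0$. The two conclusions are compatible only if $E$ is a point of the generic fibre at which both $y$ and $\tilde y$ have a pole.

For objects 4 and $5^a$, substituting $u=G_2/G_1$ in Table 2 shows that $\tilde y$ is finite at $y=\infty$. So there is no such point. For object 1, the common pole is the exceptional divisor of $\operatorname{Bl}_z\mathbb P^3$, which is not maximal by Lemma 2.6. ∎
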